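\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PR}[1]{\mathbf{Pr}\left[#1\right]}
\newcommand{\EX}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\Gnd}{\mathcal{G}_{n,d}}

\title{Partition Expanders from a Single Switching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gavinsky and Pudl\'ak proved that for $d\in O(n^{1/3})$, a random $d$-regular
graph on $n$ vertices is a $(K,\delta)$-\emph{partition expander} with
probability at least $1-\exp(n\log K+K^2-\Omega(\delta^2nd))$.
We give a proof that takes about a page and relies on no outside result. Its one
idea is to let two vertices trade a pair of neighbors. It needs no pairing
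model, no martingale and no estimate of the number of graphs or of switchings.

The proof works for \emph{every} degree $d<n$, with the explicit term
$\delta^2nd/32$ in the exponent.
\end{abstract}

\section{Introduction}

Expanders are sparse graphs whose edges imitate independent pairs of vertices,
and different applications ask for different kinds of imitation. In the
\emph{partition expanders} of Gavinsky and Pudl\'ak~\cite{GP14}, a random edge
has to look like a random pair to any observer who colors the vertices and then
sees only the colors of the two endpoints.

\begin{definition}[Partition expanders~\cite{GP14}]
Given a graph $G=(V,E)$ and a coloring $c:V\to[K]$, write $\nu^c_G$ for the
distribution of $(c(x),c(u))$ when $(x,u)$ is a uniformly random oriented edge,
and $\nu^c$ for its distribution when $x$ and $u$ are independent uniformly
random vertices. The graph is a \emph{$(K,\delta)$-partition expander} if no
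coloring makes the statistical distance between $\nu^c_G$ and $\nu^c$ exceed
$\delta$.
\end{definition}

The main theorem of~\cite{GP14} (Theorem~3.1 there) states that a uniformly
random simple $d$-regular graph on $n$ vertices, with $d\in O(n^{1/3})$, fails to
be a $(K,\delta)$-partition expander with probability at most
$\exp(n\log K+K^2-\Omega(\delta^2nd))$. For constant $\delta$ and
$K\in O(\sqrt n)$, degree $O(\log K)$ is therefore enough. The pseudo-random
generator for simultaneous message passing and the separation of communication
models in that paper both rest on this fact.

A union bound reduces the theorem to a tail bound for the number of edges in a
fixed set of pairs, and the tail bound is where the work lies. In~\cite{GP14} it
is proved in the pairing model~\cite{B80} by means of Azuma's inequality, and
then transferred to simple graphs using the enumeration theorem of McKay and
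Wormald~\cite{MW91}. A later inequality of Cook, Goldstein and
Johnson~\cite{CGJ18}, based on double switchings and unbounded size-biased
couplings, can be used instead when $d\in O(n^{2/3})$.

\subsection{Our results}

In Section~\ref{s_rand} we prove the theorem from first principles and with no
restriction on the degree. Let $X$ count the edges in a fixed set of ordered
pairs, and let $\mu$ be its mean. One random switching shows that
\[
t\cdot\PR{X\ge t}\le\mu\cdot\PR{X\ge t-4},
\]
with no error term. Iterating this inequality gives the tail bound.

The ingredients have known sources. Switchings in random regular graphs go back
to McKay~\cite{M81}. The move we use is a special case of a \emph{trade} in the
Curveball sampling algorithm, and the symmetry of trades in undirected graphs is
established by Carstens, Berger and Strona~\cite{CBS18}. Concentration from bounded
size-biased couplings is due to Ghosh and Goldstein~\cite{GG11}, and its
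derivation by iterating an inequality of the above form is due to Arratia and
Baxendale~\cite{AB15}. The closest earlier work is~\cite{CGJ18}, which applied
size biasing to random regular graphs. What appears to be new here is that a
trade gives a coupling that is \emph{always} bounded, whatever the degree.
Section~\ref{s_vs} explains why this shortens the proof.

\section{Notation and test sets}\label{s_not}

Throughout, $1\le d<n$, the product $nd$ is even, and $\Gnd$ is the uniform
distribution on simple undirected $d$-regular graphs with vertex set $V=[n]$. As
in~\cite{GP14}, the edge set $E$ contains both orientations of each edge, so
$|E|=nd$.

For a coloring $c:V\to[K]$ and a set $S\subseteq[K]\times[K]$, we call
\[
T=\{(x,u)\in V\times V \mid x\ne u,\ (c(x),c(u))\in S\}
\]
a \emph{test set}. There are at most $K^n2^{K^2}$ test sets. The following
reformulation is essentially Lemma~2.1 of~\cite{GP14}.

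\begin{lemma}\label{l_test}
If a $d$-regular graph $(V,E)$ is not a $(K,\delta)$-partition expander, then
$|E\cap T|>|T|d/n+\delta nd$ for some test set $T$.
\end{lemma}

\begin{proof}
By the definition of statistical distance, $\nu_G^c(S)>\nu^c(S)+\delta$ for some
$c$ and $S$. The corresponding test set satisfies $\nu_G^c(S)=|E\cap T|/(nd)$ and
$\nu^c(S)\ge|T|/n^2$.
\end{proof}

\section{Random graphs of any degree as partition expanders}\label{s_rand}

\begin{theorem}\label{t_main}
For all $K\in\mathbb N$ and $\delta\in(0,1)$, a graph $G\sim\Gnd$ is a
$(K,\delta)$-partition expander with probability at least
\[
1-\exp\left(n\ln K+K^2-\frac{\delta^2nd}{32}\right).
\]
\end{theorem}

\begin{corollary}\label{c_main}
If $d\ge64\,(\ln K+K^2/n)/\delta^2$, then $G\sim\Gnd$ is a $(K,\delta)$-partition
expander with probability at least $1-K^{-n}$.
\end{corollary}

The proof uses two lemmas. In both, $T$ is a fixed set of ordered pairs of
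distinct vertices, $G=(V,E)\sim\Gnd$, and
\[
X=|E\cap T|,\qquad \mu=\frac{|T|\,d}{n-1}.
\]
The first lemma says that one end of an edge can be moved to any other vertex at
a bounded cost in $X$.

\begin{lemma}\label{l_trade}
For all $x\in V$, all $u,v\in V\setminus\{x\}$ and all real $t$,
\[
\PR{X\ge t,\ (x,u)\in E}\le\PR{X\ge t-4,\ (x,v)\in E}.
\]
\end{lemma}

\begin{proof}
We may assume $u\ne v$. Call a vertex outside $\{u,v\}$ \emph{private} if it is
adjacent to exactly one of $u$ and $v$, and call that one its \emph{owner}. Since
$u$ and $v$ have equal degrees, they own the same number $m(G)$ of private
vertices. Define a random graph $G'=(V,E')$ by the following step.
\begin{itemize}
\item If $x$ is not private, let $G'=G$. Otherwise, choose $y$ uniformly among
the $m(G)\ge1$ private vertices whose owner differs from that of $x$, and
exchange the owners of $x$ and $y$. That is, replace the edges $xu,yv$ by
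$xv,yu$, or vice versa.
\end{itemize}
The graph $G'$ is simple and $d$-regular, and it has the same private vertices as
$G$, so $m(G')=m(G)$. Choosing the same $y$ in $G'$ undoes the exchange. Thus, if
the step can lead from a graph $H$ to a different graph $H'$, then both
$H\to H'$ and $H'\to H$ have probability $1/m(H)$. The transition matrix is
symmetric, and therefore $G'\sim\Gnd$.

If $(x,u)\in E$ then $(x,v)\in E'$, whether or not $x$ is private. Also
$|E'\cap T|\ge X-4$, because the step removes at most four ordered pairs. So
whenever the event on the left holds for $G$, the event on the right holds for
$G'$.
\end{proof}

\begin{lemma}\label{l_tail}
For every $s>0$,
\[
\PR{X\ge\mu+s}\le\exp\left(-\frac{s^2}{8nd}\right).
\]
\end{lemma}

\begin{proof}
Average Lemma~\ref{l_trade} over the $n-1$ choices of $v$. In every graph exactly
$d$ of them are neighbors of $x$, so
\[
\PR{X\ge t,\ (x,u)\in E}\le\frac d{n-1}\cdot\PR{X\ge t-4}.
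\]
Summing over $(x,u)\in T$ gives
\begin{equation}\label{e_rec}
t\cdot\PR{X\ge t}\le\EX{X\cdot\mathbf 1_{X\ge t}}\le\mu\cdot\PR{X\ge t-4}.
\end{equation}

As $X\le nd$, we may assume $\mu+s\le nd$. For $0<r\le s$ we then have
$\frac\mu{\mu+r}\le1-\frac r{nd}\le e^{-r/(nd)}$, and~\eqref{e_rec} yields
\[
\PR{X\ge\mu+r}\le e^{-r/(nd)}\cdot\PR{X\ge\mu+r-4}.
\]
Apply this with $r=s,\,s-4,\,s-8,\dots$ for as long as $r$ is positive. These
values of $r$ add up to at least $\frac14\int_0^sz\,dz=s^2/8$, which proves the
lemma.
\end{proof}

It remains to take the union bound.

\begin{proof}[Proof of Theorem~\ref{t_main}]
If $\delta<2/n$, then $\delta^2nd/32<1\le K^2$ and the statement is vacuous. So
let $\delta\ge2/n$. Every test set has $|T|\le n(n-1)$, and hence
\[
\mu=\frac{|T|d}n+\frac{|T|d}{n(n-1)}\le\frac{|T|d}n+d
\le\frac{|T|d}n+\frac{\delta nd}2.
\]
By Lemma~\ref{l_test}, if $G$ is not a $(K,\delta)$-partition expander, then
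$X>\mu+\delta nd/2$ for one of the at most $K^n2^{K^2}$ test sets. By
Lemma~\ref{l_tail}, for each test set this has probability at most
$\exp(-\delta^2nd/32)$. The total is at most
$\exp(n\ln K+K^2-\delta^2nd/32)$.
\end{proof}

Corollary~\ref{c_main} follows because its hypothesis makes the exponent at most
$-n\ln K$.

\section{Trades vs.\ pairings and double switchings}\label{s_vs}

The earlier routes to a bound like Lemma~\ref{l_tail} each produce an error that
has to be estimated separately.

The pairing model generates multigraphs, so the proof in~\cite{GP14} must divide
by the probability that the outcome is simple. This probability is
$\exp(-\Theta(d^2))$ in the relevant range. It is here that~\cite{MW91} and the
restriction on $d$ enter.

Cook, Goldstein and Johnson stay among simple graphs, and force a given edge into
the graph by a switching on six vertices. The number of legal switchings varies
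from graph to graph. They bound it, complete the coupling with additional
arbitrary transitions, and develop tail inequalities for couplings that are
bounded only with probability $1-O(d/n)$. The resulting inequality
\cite[Proposition~2.3(c)]{CGJ18} controls deviations above
$\bigl(1+\frac{d+1}{n-d-2}\bigr)\mu$. Theorem~\ref{t_main} needs $\delta$ as small
as about $d^{-1/2}$, so this route reaches $d\in O(n^{2/3})$. For directed graphs,
the related inequalities of Cook~\cite{C17} and of Tikhomirov and
Youssef~\cite{TY19} cover larger degrees. They hold on auxiliary events, whose
probabilities require further arguments.

In Lemma~\ref{l_trade} the number of available moves, $m(G)$, also varies from
graph to graph. However, \emph{the move itself preserves this number}, so we never
need to know its value. Every proposed move is legal, and the uniform
distribution is preserved exactly.

\section{Discussion}

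Large degrees cannot be avoided when there are many colors. For $K\le n$, take a
coloring whose classes have size at most $2n/K$. Then $\nu_G^c$ is supported on at
most $nd$ pairs of colors, and their total mass under $\nu^c$ is at most
$4nd/K^2$. So every $d$-regular $(K,\delta)$-partition expander has
$d\ge(1-\delta)K^2/(4n)$. For constant $\delta$ and $\sqrt{n\ln n}\le K\le n$,
this matches the condition of Corollary~\ref{c_main} up to a constant factor.

The coupling of~\cite{CGJ18} was designed to bound the second eigenvalue of a
random regular graph by $O(\sqrt d)$, a bound that~\cite{TY19} extended to large
degrees by a considerably longer argument. It would be interesting to see whether
Lemma~\ref{l_trade} shortens that proof as well. Finally, our argument is
probabilistic, and it does not address the question from~\cite{GP14} of
constructing partition expanders of degree $O(\log K)$ explicitly.

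\end{document}
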